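# Sharp modulation-space bounds for pseudodifferential operators with an arbitrary order of integration in the symbol norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molahajloo and Pfander determined when symbols in a four-exponent modulation space, with one fixed order of integration, give bounded Kohn–Nirenberg operators between modulation spaces. We solve this problem for all 24 orders and all τ-quantizations. For m-linear operators we give necessary and sufficient conditions for all (2m+2)! orders when the target space $M^{p,q}$ has $q\le p$. We do the same for every target when the order is non-crossing, a class that contains all the orders used by Molahajloo, Okoudjou and Pfander. The dual estimates are characterized for all exponents in $(0,\infty]$.

## 1. Introduction

### 1.1 The problem

Let $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$ on $\mathbb R^d$, and put
$$Vf(y,\eta)=\int f(y')\varphi(y'-y)e^{-2\pi i y'\cdot\eta}\,dy',\qquad \|f\|_{M^{p,q}}=\big\|\|Vf\|_{L^p_y}\big\|_{L^q_\eta}.$$
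The m-linear Kohn–Nirenberg operator with symbol $\sigma\in\mathcal S'(\mathbb R^{(m+1)d})$ is defined by $\langle T_\sigma(f_1,\dots,f_m),f_0\rangle=\langle\sigma,\mathcal R(f_0,\dots,f_m)\rangle$. Here $\mathcal R$ is the Rihaczek distribution
$$\mathcal R(f_0,\dots,f_m)(x,\xi)=f_0(x)\prod_{j=1}^m\overline{\hat f_j(\xi_j)}\,e^{-2\pi i x\cdot\xi_j}.$$

Let $\mathcal V\sigma(x,t,\xi,\nu)$ be the short-time Fourier transform of $\sigma$ at position $(x,\xi)$ and frequency $(\nu,-t)$, with window $\mathcal R(\varphi,\dots,\varphi)$. It depends on the *time variables* $x,t_1,\dots,t_m$ and the *frequency variables* $\xi_1,\dots,\xi_m,\nu$, each in $\mathbb R^d$.

An *order* is a total order $\prec$ on these $2m+2$ variables. **The relation $s\prec s'$ means that $s$ is further outside, so it is integrated after $s'$.** Given an exponent $r_s$ for each variable, $\|\sigma\|_{\mathcal M^{\mathbf r}_\prec}$ denotes the corresponding iterated Lebesgue norm of $\mathcal V\sigma$.

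For $1\le p,q,r_s\le\infty$ and $0<p_j,q_j\le\infty$, we ask when
$$\|T_\sigma(f_1,\dots,f_m)\|_{M^{p,q}}\le C\|\sigma\|_{\mathcal M^{\mathbf r}_\prec}\prod_{j=1}^m\|f_j\|_{M^{p_j,q_j}}\tag{T}$$
holds for all $\sigma$ and all Schwartz $f_j$. Put
$$a_s=1/r_s',\qquad P_0=1/p',\quad Q_0=1/q',\qquad P_j=1/p_j,\quad Q_j=1/q_j\quad(j\ge1).$$
By duality (§2), (T) is equivalent to
$$\|\mathcal R(f_0,\dots,f_m)\|_{\mathcal M^{1/a}_\prec}\le C\prod_{j=0}^m\|f_j\|_{M^{1/P_j,1/Q_j}}.\tag{R}$$
We study (R) for all $a_s,P_j,Q_j\in[0,\infty)$, which includes the quasi-Banach range. All spaces are unweighted.

### 1.2 Previous results

- Molahajloo and Pfander [MP, Theorem 3] characterized (T) for $m=1$, Banach exponents, and the order $\nu\prec\xi\prec t\prec x$.
- Cordero and Nicola [CN] and Cordero [C] found the sharp linear estimates for the classical two-exponent modulation spaces of symbols.
- Guo, Chen, Fan and Zhao [GCFZ] treated the two-exponent modulation and Wiener amalgam classes for $m=1$, with weights, all $\tau\in[0,1]$, and exponents in $(0,\infty]$ in the dual estimate. In our notation, these results and those of [CN, C] have $a_t=a_\nu$ and $a_x=a_\xi$, with one pair of variables outside the other.
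- For $m\ge2$, Molahajloo, Okoudjou and Pfander [MOP], extending [BGHO], gave sufficient conditions for the orders with all frequency variables outside all time variables.
- Guo and Zhao [GZ] obtained sharp multilinear results for two-exponent symbol classes acting on a different scale, the spaces $W(L^p,L^q)$.

Permuted modulation norms also appear in [B]. To my knowledge, no characterization was known for general orders, even when $m=1$.

### 1.3 New results

Write $s\wedge s'$ for the outer of two variables.

**Theorem 1 (linear operators, all orders).** *Let $m=1$. For any order, (R) holds if and only if*
$$\begin{aligned}&a_{t\wedge x}\le P_0,&&a_t\le P_1,&&a_t+a_x\le P_0+P_1,\\ &a_\nu\le Q_0,&&a_{\nu\wedge\xi}\le Q_1,&&a_\nu+a_\xi\le Q_0+Q_1,\end{aligned}\tag{0}$$
*and every applicable row of the following table holds.*

| Row | If the order satisfies | then require |
|---|---|---|
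| 1 | $t\wedge x\prec\nu$ | $a_{t\wedge x}\le Q_0$ |
| 2 | $t\prec\nu\wedge\xi$ | $a_t\le Q_1$ |
| 3 | $t\prec x\prec\nu$ | $a_t+a_x\le Q_0+P_1$ |
| 4 | $t\prec x\prec\nu\wedge\xi$ | $a_t+a_x\le P_0+Q_1$ |
| 5 | $t\wedge\nu\prec x\wedge\xi$ | $a_{t\wedge\nu}+a_{x\wedge\xi}\le Q_0+Q_1$ |
| 6 | $\nu\prec t\prec\xi$ | $a_\nu+a_t\le Q_0+Q_1$ |
| 7 | $t\prec\nu\prec x\prec\xi$ | $a_t+a_\nu+a_x\le Q_0+Q_1+\min(P_0,P_1)$ |

*For the τ-quantization, replace $\mathcal R$ by*
$$W_\tau(f_0,f_1)(x,\xi)=\int f_0(x+\tau y)\overline{f_1(x-(1-\tau)y)}\,e^{-2\pi iy\cdot\xi}\,dy.$$
*If $\tau=1$, the same criterion holds with the indices 0 and 1 exchanged. If $\tau\in\mathbb R\setminus\{0,1\}$, it holds after renaming the variables so that the outer time variable is $t$ and the outer frequency variable is $\nu$, each variable keeping its exponent.*

For the order $\nu\prec\xi\prec t\prec x$ no row applies, and (0) is exactly the condition of [MP]. In that case time and frequency exponents do not interact. The table gives their exact interaction for every other order.

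To state the multilinear theorem, put
$$J=\{j: t_j\prec\xi_j\},\qquad A(s)=\{j:t_j\prec s\preceq\xi_j\}\subset J.$$
An order is *crossing* if, for some $j$, both $t_j$ and $\nu$ are outside both $x$ and $\xi_j$. Thus in a non-crossing order,
$$\nu\preceq s\preceq x\quad\Longrightarrow\quad A(s)=\emptyset\ \text{ and }\ s\notin\{t_j:j\in J\}.\tag{1}$$

A *price system* consists of $\prec$-nondecreasing real functions $\pi_0,\dots,\pi_m$ on the set of variables, with $\pi_j(s)=Q_j$ for $s\preceq\nu$. Given one, define
$$D(s)=\begin{cases}0,&s\prec\nu,\\ a_\nu+\sum_{j=0}^m(\pi_j(s)-Q_j),&s\succeq\nu,\end{cases}$$
$$h_j=P_j-a_{t_j}\quad(j\ge1),\qquad g_j=\pi_j(t_j)-\max\{a_{t_j},D(t_j)\}\quad(j\in J).$$
For $S\subset A(s)$, let $s_S$ be the outermost element of $\{s\}\cup\{t_j:j\in S\}$, and set
$$B(s,S)=\min\{P_0,\pi_0(s_S)\}+\sum_{j\in S}g_j+\sum_{t_j\prec s,\ j\notin S}h_j .$$

**Theorem 2 (multilinear operators).** *Let $m\ge1$. Assume that $Q_0\le P_0$ (in (T), this means $q\le p$), or that the order is non-crossing. Then (R) holds if and only if some price system satisfies the following.*

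- **(L1)** $h_j\ge0$ and $\pi_j(\xi_j)\ge\max\{a_{\xi_j},D(\xi_j)\}$ for $j\ge1$; $g_j\ge0$ for $j\in J$; and $\pi_0(s)\ge D(s)$ for all $s$.
- **(L2)** $B(s,S)\ge a_s$ whenever $s\preceq x$, $S\subset A(s)$, and either $s$ is a time variable or $s=\xi_l$ with $l\in S$.
- **(L3)** $B(s,S)\ge D(s)$ whenever $\nu\preceq s\preceq x$ and $\emptyset\ne S\subset A(s)$.

This is a finite system of linear inequalities in the prices. For the symbol classes of [MOP] and the classical ones, we obtain conditions without prices. Write $c^\pm=\max(\pm c,0)$.

**Corollary 3.** *Suppose all frequency variables are outside all time variables. Then (R) holds if and only if:*

1. *$a_{t_j}\le P_j$ for all $j\ge1$, and $a_s\le P_0+\sum_{t_j\prec s}(P_j-a_{t_j})$ for every time variable $s\preceq x$;*
2. *$a_{\xi_l}\le Q_l$ when $\xi_l\prec\nu$;*
3. *$a_\nu+\sum_{\nu\prec\xi_j\prec\xi_l}(a_{\xi_j}-Q_j)^+\le Q_l$ when $\nu\prec\xi_l$;*
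4. *$a_\nu+\sum_{\nu\prec\xi_j}(a_{\xi_j}-Q_j)^+\le Q_0$.*

**Corollary 4.** *Estimate (R) with the classical space $M^{1/\alpha,1/\beta}(\mathbb R^{(m+1)d})$ on the left holds if and only if*
$$\beta\le\min_{0\le j\le m}P_j,\qquad \alpha+m\beta\le\sum_{j=0}^mP_j,\qquad \beta+(|S|-1)\alpha\le\sum_{j\in S}Q_j$$
*for every nonempty $S\subset\{0,\dots,m\}$.*

I do not obtain a general characterization when simultaneously $m\ge2$, the order is crossing, and $P_0<Q_0$.

The proofs adapt two ideas from Brascamp–Lieb theory to mixed norms: entropy duality [CC] and testing on subspaces [BCCT]. The main work, in §§3–4, is to show that the resulting sufficient and necessary conditions coincide.

## 2. Reduction to entropy and to subspaces

**Duality.** For Banach exponents, the norm of a tempered distribution $h$ in any of our spaces is equivalent to $\sup|\langle h,g\rangle|$, taken over Schwartz $g$ of norm at most 1 for the conjugate exponents.

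One inequality follows from Moyal's identity and Hölder's inequality. For the other, test $\mathcal Vh$ against bounded, compactly supported $G$ and take $g=\mathcal V^*G$. Then $|\mathcal Vg|$ is bounded by the convolution of $|G|$ with a fixed integrable function (see [G, Chapter 11]). Applying this equivalence to $T_\sigma(f_1,\dots,f_m)$ and to $\mathcal R(f_0,\dots,f_m)$ gives (T) ⇔ (R).

We use the standard identity [BGHO; GZ, §2]
$$|\mathcal V\mathcal R(f_0,\dots,f_m)(x,t,\xi,\nu)|=\prod_{j=0}^m|Vf_j(y_j,\eta_j)|,\tag{2}$$
where
$$x=y_0,\qquad t_j=y_0-y_j,\qquad \xi_j=\eta_j,\qquad \nu=\eta_0-\eta_1-\dots-\eta_m.\tag{3}$$
Let $z_s$ denote the linear form in (3) that defines the variable $s$.

**The entropy condition.** Let $(X_j,\Xi_j)_{j=0}^m$ be finitely supported random variables in $\mathbb Z^d\times\mathbb Z^d$, with any joint law. Let $Z_s$ be the value of $z_s$ at $(y_j,\eta_j)=(X_j,\Xi_j)$. With $H$ denoting Shannon entropy, the condition is that always
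$$\sum_sa_sH(Z_s\mid Z_{s'}:s'\prec s)\le\sum_{j=0}^m\big[Q_jH(\Xi_j)+P_jH(X_j\mid\Xi_j)\big].\tag{Ent}$$

**The subspace condition.** Let $k\ge1$, let $E_j\subset\mathbb Q^k\times\mathbb Q^k$ be subspaces with coordinates $(y_j,\eta_j)$, and let $E=\prod_{j=0}^mE_j$. Put
$$e_j=\dim\eta_j(E_j),\qquad n_s=\dim\{z_s(v):v\in E,\ z_{s'}(v)=0\text{ for all }s'\prec s\}.$$
The condition is that always
$$\sum_sa_sn_s\le\sum_{j=0}^m\big[Q_je_j+P_j(\dim E_j-e_j)\big].\tag{Sub}$$

**Proposition 5.** *For every order and all exponents, (Ent) ⇒ (R) ⇒ (Sub).*

*Proof.* Gibbs' variational formula says that $\log\|F\|_{\ell^{1/a}}=\max_Z\{\mathbb E\log F(Z)+aH(Z)\}$ for $a\ge0$ and finitely supported $F\ge0$, $F\not\equiv0$. Iterating it gives
$$\log\|F\|_{\ell^{1/a}_\prec}=\max_Z\Big\{\mathbb E\log F(Z)+\sum_sa_sH(Z_s\mid Z_{s'}:s'\prec s)\Big\}.$$
Take a maximizer for $F=\prod_jF_j(y_j,\eta_j)$. Apply (Ent), and then the same formula to each $F_j$. This yields
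$$\Big\|\prod_jF_j(y_j,\eta_j)\Big\|_{\ell^{1/a}_\prec}\le\prod_j\|F_j\|_{\ell^{1/P_j,1/Q_j}}.\tag{4}$$
Monotone convergence removes the assumption of finite support.

For $n\in\mathbb Z^{2d}$, let $F_j(n)=\sup_{|w-n|_\infty\le m+1}|Vf_j(w)|$. The amalgam estimate of [GS] gives $\|F_j\|_{\ell^{p,q}}\lesssim\|f_j\|_{M^{p,q}}$ for all $0<p,q\le\infty$. On each lattice unit cube, (2) is bounded by the value of $\prod_jF_j$ at a corner. Hence (4) implies (R).

Now assume (R). For each $s$, choose $n_s$ integer vectors $v_{s,i}\in E$ on which all $z_{s'}$ with $s'\prec s$ vanish and whose $z_s$-values are independent. Let
$$\Gamma=\Big\{\sum_{s,i}c_{s,i}v_{s,i}:c_{s,i}\in\{1,\dots,N\}\Big\},$$
and let $\Gamma_j$ be its projection to $E_j$.

On $\Gamma$, the coordinates $(z_{s'})_{s'\preceq s}$ and the coefficients $(c_{s',i})_{s'\preceq s}$ determine each other. Also, $\Gamma_j$ consists of integer points of $E_j$ of size $O(N)$. Therefore
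$$\|1_\Gamma\|_{\ell^{1/a}_\prec}=N^{\sum a_sn_s},\qquad \|1_{\Gamma_j}\|_{\ell^{1/P_j,1/Q_j}}\lesssim N^{Q_je_j+P_j(\dim E_j-e_j)}.$$
Apply to each coordinate a homomorphism $\mathbb Z^k\to\mathbb Z^d$ that is injective on the finitely many values of the $y_j,\eta_j,z_s$ on $\Gamma$. This preserves (3) and these norms, so we may assume $\Gamma_j\subset\mathbb Z^{2d}$.

Put
$$f_j(y')=\sum_{(y,\eta)\in\Gamma_j}e^{2\pi iL\eta\cdot y'}\varphi(y'-Ly).$$
The transform $V$ of each summand has modulus $e^{-\pi|w-L(y,\eta)|^2/2}$ at $w$. Fix $L$ large, depending only on $d$. Then $|Vf_j|\ge1/2$ within distance $1/4$ of $L\Gamma_j$. By (2), the left side of (R) is $\gtrsim\|1_\Gamma\|_{\ell_\prec^{1/a}}$.

Convolution with a rapidly decreasing sequence is bounded on every $\ell^{p,q}$, so $\|f_j\|_{M^{p,q}}\lesssim\|1_{\Gamma_j}\|_{\ell^{p,q}}$. Letting $N\to\infty$ proves (Sub). ∎

## 3. Necessity in Theorem 2

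Assume the hypothesis of Theorem 2, and suppose no price system satisfies (L1)–(L3). We construct subspaces that violate (Sub).

### 3.1 Linear programming duality

The unknowns are the nonnegative jumps of the $\pi_j$ at the variables $s\succ\nu$. Expand the maxima and minima into separate linear constraints. When $s\prec\nu$, keep only $a_s$ from $\max\{a_s,D(s)\}$. When $P_0<Q_0$, keep only $P_0$ from $\min\{P_0,\pi_0(s_S)\}$.

Each constraint then says that a sum of *terms*, each of the form "cost minus gain", is nonnegative. A term has an *owner* $j$ and a *date* $s$.

- Its cost is either $P_j$ (a *plain* term) or $\pi_j(\ell)$ for some variable $\ell$ (a *priced* term).
- Its gain is either $a_s$ (an *ordinary* term) or $D(s)$ (a *fresh* term). Fresh terms have $s\succeq\nu$, and ordinary terms have $s\neq\nu$.

A constraint from (L1) has a single term. A constraint from (L2) or (L3) has one term of owner $j$ and date $t_j$ for each $t_j\prec s$, priced exactly when $j\in S$. It also has a *head*, with owner 0 and date $s$. For a priced head, $\ell=s_S$. For every other priced term, $\ell$ is the date.

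The jump of $\pi_j$ at $s'$ has coefficient $1_{\ell\succeq s'}$ in $\pi_j(\ell)$ and coefficient $1_{s\succeq s'}$ in $D(s)$. These coefficients are integers, so the multipliers in Farkas' lemma can be taken to be integers. We obtain a finite list of constraints, with repetitions, having two properties.

**(a)** For $s\succ\nu$, let $N_s$ be the number of fresh terms of date $\succeq s$. Each owner has at most $N_s$ priced terms with $\ell\succeq s$.

**(b)** When all jumps are zero, the total cost is strictly less than the total gain. Here priced terms cost $Q_j$ and fresh terms gain $a_\nu$.

### 3.2 The subspaces

Take $k$ larger than the number of terms. Choose a decreasing chain of subspaces $\Phi_s\subset\mathbb Q^k$, with $\Phi_s=\mathbb Q^k$ for $s\preceq\nu$ and $\dim\Phi_s=N_s$ for $s\succ\nu$.

Give each listed constraint its own standard basis vector $u\in\mathbb Q^k$. Give each term of date $s$ a *label* $\omega\in\Phi_s$, with $\omega=0$ for plain terms of owners $j\ge1$. Attach a pair $(y,\eta)$ to each term as follows.

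- A term of owner $j\ge1$ and date $t_j$ gets $(u,\omega)$.
- Any other term that is not a head gets $(0,\omega)$.
- A head gets $(u,\omega+\sum_{j\in S}\omega_j)$ if $P_0\ge Q_0$, and $(u,0)$ otherwise. Here $\omega_j$ is the label of the term of owner $j$ in the same constraint.

Let $E_j$ be the span of the pairs of owner $j$.

We can choose the labels so that the following families are each linearly independent: the labels of the fresh terms, and, for each owner, the $\eta$-components of its priced terms.

Indeed, as the labels vary, the members of any one family range independently over spaces of the chain. A priced term ranges over $\Phi_\ell$. By (a) and the definition of $N_s$, at most $\dim\Phi_s$ members have index $\succeq s$. Choosing them from the smallest space to the largest makes that family independent. Each requirement is therefore a nonempty Zariski-open condition on the labels, and finitely many such conditions have a common rational solution.

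### 3.3 The right side of (Sub) is at most the total cost

If $j\ge1$, or if $j=0$ and $P_0<Q_0$, the plain pairs of owner $j$ have $\eta=0$. So $e_j$ equals the number of its priced terms, and $\dim E_j-e_j$ is at most the number of its plain terms.

In the remaining case the contribution is $P_0\dim E_0-(P_0-Q_0)e_0$, with $P_0\ge Q_0$. Here $\dim E_0$ is at most the number of terms of owner 0, and $e_0$ is at least the number of priced ones. The claim follows.

### 3.4 The left side of (Sub) is at least the total gain

Associate a vector $v\in E$ to each term. For a term that is not a head, put its pair in its owner's component and zero elsewhere. For a head, put all the pairs of its constraint in their respective components.

By (3), a vector of date $s$ satisfies
$$z_{s'}(v)=0\qquad(s'\prec s,\ s'\ne\nu).\tag{5}$$
Moreover $z_\nu(v)=\pm\omega$, except for heads when $P_0<Q_0$. In that case the order is non-crossing. By (1), those heads are ordinary, and they have $z_\nu(v)=0$ if their date is $\succ\nu$.

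The fresh vectors thus vanish on all variables outside $\nu$ and have independent $z_\nu$-values. So $n_\nu$ is at least the number of fresh terms.

Fix $s\ne\nu$. Among the vectors of date $s$, the ordinary ones have $z_s\neq0$, and all nonzero $z_s$-values are independent. For a time variable, these values are $\pm u$ for distinct constraints. For $s=\xi_l$, they are the labels of distinct priced terms of owner $l$.

If $s\prec\nu$, this and (5) show that $n_s$ is at least the number of ordinary terms of date $s$.

If $s\succ\nu$, the $z_\nu$-values of the fresh vectors of date $\succeq s$ form a basis of $\Phi_s$. From each ordinary vector of date $s$, subtract a combination of these fresh vectors that makes $z_\nu=0$. By (5), the resulting vectors vanish on all variables outside $s$. Their $z_s$-values change only by $z_s$-values of fresh vectors of date exactly $s$, so they remain independent. The same bound on $n_s$ follows.

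By (b), (Sub) fails. Proposition 5 shows that (R) fails. ∎

## 4. Sufficiency in Theorem 2

Given prices satisfying (L1)–(L3), we prove (Ent).

First replace $\pi_0$ by $\min\{\pi_0,\max(P_0,Q_0)\}$. This does not increase $D$, and it leaves $\pi_0-D$ and $\min(P_0,\pi_0)$ unchanged. So (L1)–(L3) persist.

Write $X=X_0$, $\Xi=(\Xi_0,\dots,\Xi_m)$ and $\Xi_U=(\Xi_j)_{j\in U}$. We reveal the $Z_s$ one at a time, from the outermost inward. **All entropies and mutual informations in this section are conditioned on the variables already revealed.**

We use a potential $\Psi=\sum_{j=0}^m\Psi_j$ depending on parameters $\pi_j$ and $D$, initially equal to $Q_j$ and $0$. At stage $s$ we first update the parameters to $\pi_j(s)$ and $D(s)$, and then reveal $Z=Z_s$. It suffices to show that:

- $\Psi$ starts at the right side of (Ent) and ends at 0;
- updates do not increase $\Psi$;
- revealing $Z_s$ lowers $\Psi$ by at least $a_sH(Z_s)$.

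Put $R_j=\pi_j-D$, which is nonincreasing from stage to stage. By (L1), $R_0\ge0$ always, and $R_j\ge0$ at stages $s\preceq\xi_j$. At later stages $R_j$ will multiply only vanishing terms.

We assume $P_0\ge Q_0$ in §§4.1–4.3, so that $\pi_0\le P_0$.

### 4.1 The potential

For $j\in J$ define
$$\kappa_j=g_j-h_j,\qquad \theta_j=\min\{\pi_0(t_i)+\kappa_i^+:i\in J,\ \xi_i\succeq\xi_j\},$$
$$\rho_j=\min\Big\{R_j,\ \kappa_j-\big(\min\{\pi_0,\theta_j\}-\pi_0(t_j)\big)^+\Big\}.$$
The numbers $\kappa_j$ and $\theta_j$ are constants, while $\rho_j$ depends on the current parameters. With $U_\lambda=\{j\in J:\theta_j<\lambda\}$, set
$$\Psi_0=DH(\Xi|X)+R_0H(\Xi_0|X)+(P_0-\pi_0)H(X|\Xi_0)+\int_0^{\pi_0}H(X|\Xi_{U_\lambda})\,d\lambda.$$
For $j\ge1$, set
$$\Psi_j=\begin{cases}R_jH(\Xi_j)+P_jH(X_j|\Xi_j),&t_j\text{ not revealed},\\ h_jH(X)+R_jH(\Xi_j|X)+\rho_jI(X;\Xi_j),&t_j\text{ revealed, }\xi_j\text{ not},\\ h_jH(X),&\text{both revealed.}\end{cases}$$

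Since $U_\lambda=\emptyset$ for $\lambda\le Q_0$, the initial value of $\Psi$ is the right side of (Ent). The final value is 0, because (3) is invertible.

### 4.2 Updates do not increase $\Psi$

Change the parameters continuously. The $\rho_j$ never increase. Hence, whenever $R_j$ decreases at unit rate for some $j\ge1$, $\Psi_j$ decreases at rate at least $H(\Xi_j|X)$.

At $s=\nu$ we raise $D$ from 0 to $a_\nu$, and every $R_j$ decreases. The claim follows from $H(\Xi|X)\le\sum_{j=0}^mH(\Xi_j|X)$.

At $s\succ\nu$, any $m$ of the $\Xi_j$ determine the remaining one. Raise the prices one at a time, raising $D$ at the same rate. For $\pi_i$ with $i\ge1$, use $H(\Xi|X)\le\sum_{j\ne i}H(\Xi_j|X)$.

Finally raise $\pi_0=\lambda$, and write $U=U_\lambda$. Then $\Psi_0$ changes at rate
$$H(\Xi|X)+H(X|\Xi_U)-H(X|\Xi_0).$$
If $j\in A(s)\setminus U$, then $\pi_0(t_j)\le\lambda\le\theta_j$, so both entries in the minimum defining $\rho_j$ decrease at unit rate. Consequently, for almost every $\lambda$, each $\Psi_j$ with $j\ge1$ and $j\notin U$ decreases at rate $H(\Xi_j)$. The claim follows from
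$$\begin{aligned}H(X|\Xi_0)+\sum_{j\in U}H(\Xi_j|X)+\sum_{j\ge1,\,j\notin U}H(\Xi_j)&\ge H(X|\Xi)+H(\Xi_U|X)+H(\Xi|\Xi_U)\\&=H(\Xi|X)+H(X|\Xi_U).\end{aligned}$$

### 4.3 Revealing $Z=Z_s$

Let $\partial$ denote the decrease caused by conditioning on $Z$, with all formulas held fixed. Thus $\partial H(Y|Y')=I(Z;Y|Y')\ge0$. Put
$$\Theta=\min\big(\{\pi_0(s)\}\cup\{\pi_0(t_i)+\kappa_i^+:i\in A(s)\}\big),$$
$$\Sigma=\sum_{t_j\prec s}h_j-\sum_{j\in A(s)}\kappa_j^-,\qquad b=\Theta+\Sigma.$$
We have $\Sigma\ge0$, because $h_j-\kappa_j^-=\min(g_j,h_j)$.

If $j\in J$ and $\xi_j\succeq s$, then $\theta_j\ge\Theta$. Indeed, each $i$ in the definition of $\theta_j$ either lies in $A(s)$ or has $t_i\succeq s$. So $\Xi_{U_\lambda}$ is already revealed for $\lambda<\Theta$, and
$$\partial\Psi_0\ge DI(Z;\Xi|X)+\Theta I(Z;X).$$

Let $j\in A(s)$. Since $\theta_j\le\pi_0(t_j)+\kappa_j^+$, we have $-\kappa_j^-\le\rho_j\le R_j$. Write $I(X;\Xi_j)$ as $H(\Xi_j)-H(\Xi_j|X)$ if $\rho_j\ge0$, and as $H(X)-H(X|\Xi_j)$ otherwise. In either case $\partial\Psi_j\ge(h_j-\kappa_j^-)I(Z;X)$. Summing gives
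$$\partial\Psi\ge DI(Z;\Xi|X)+bI(Z;X)+\sum_{t_j\succeq s}\partial\Psi_j,\tag{6}$$
and each term of the last sum is nonnegative.

Let $S_-=\{j\in A(s):\kappa_j<0\}$. For any $S'\subset A(s)$,
$$B(s,S_-\cup S')\le\pi_0(s_{S'})+\sum_{j\in S'}\kappa_j^++\Sigma.\tag{7}$$
Take $S'=\emptyset$ or $S'=\{i\}$, according to where the minimum defining $\Theta$ is attained. For $s\preceq x$, conditions (L1)–(L3) then give
$$b\ge D,\qquad\text{and}\qquad b\ge a_s\ \text{ if $s$ is a time variable.}\tag{8}$$
For $s\succ x$ we have $I(Z;X)=0$, so no bound on its coefficient is needed. There are four cases.

**Case 1: $s=x$.** Here $Z=X$, so (6) and (8) give $\partial\Psi\ge a_xH(Z)$.

**Case 2: $s=\nu$, or $s=\xi_l$ with $l\notin J$.** Here $Z$ is a function of $\Xi$, so the first two terms of (6) sum to at least $DH(Z)$. This settles $s=\nu$. For $s=\xi_l$, add $\partial\Psi_l\ge R_lH(Z)$ and use $D+R_l=\pi_l(s)\ge a_s$.

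**Case 3: $s=\xi_l$ with $l\in J$.** Now $\partial\Psi_l=R_lH(Z|X)+(h_l+\rho_l)I(Z;X)$. Using this exact value in the derivation of (6), we get
$$\partial\Psi\ge(D+R_l)H(Z|X)+(b+\kappa_l^-+\rho_l)I(Z;X).$$
The first coefficient is at least $a_s$. It remains to bound the second when $s\prec x$.

If $\rho_l=R_l$, it is at least $D+R_l$ by (8). Otherwise, since $\min\{\pi_0(s),\theta_l\}=\Theta$, it equals
$$\min\{\Theta,\pi_0(t_l)\}+\kappa_l^++\Sigma.$$
If $\pi_0(t_l)\le\Theta$, apply (7) with $S'=\{l\}$. If not, then $\Theta=\pi_0(t_i)+\kappa_i^+$ for some $i\in A(s)\setminus\{l\}$, and we take $S'=\{i,l\}$. In both situations (L2) shows that the coefficient is at least $a_s$.

**Case 4: $s=t_l$.** Put $a=a_s$. Let $\mu=\min(a,D)$ if $l\in J$, and $\mu=0$ otherwise. After $Z=X-X_l$ is revealed, the formula for $\Psi_l$ changes.

For $l\in J$ we have $g_l=R_l-(a-\mu)$ and $\kappa_l=R_l-P_l+\mu\le R_l$, so $\rho_l=\kappa_l$ at this stage. For $l\notin J$, the variable $\Xi_l$ is already revealed. In both situations the change of formula lowers $\Psi_l$ by exactly
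$$\mu H(X_l|\Xi_l,Z)+(a-\mu)H(X_l|Z).$$
In addition, $\partial\Psi_l=R_lI(Z;\Xi_l)+P_lI(Z;X_l|\Xi_l)$.

We have $\mu\le D$ and $a\le P_l$. Also $a-\mu\le R_l$ if $l\in J$, while $I(Z;\Xi_l)=0$ if $l\notin J$. By (6) and (8), the total decrease is at least
$$\begin{aligned}&\mu\big[I(Z;X,\Xi)+I(Z;X_l|\Xi_l)+H(X_l|\Xi_l,Z)\big]\\&\quad+(a-\mu)\big[I(Z;X)+I(Z;X_l,\Xi_l)+H(X_l|Z)\big].\end{aligned}$$
The first bracket equals $I(Z;X,\Xi)+H(X_l|\Xi_l)$. This is at least $H(Z)$, since $H(Z|X,\Xi)\le H(X_l|\Xi_l)$. The second bracket is at least $I(Z;X)+H(X_l)\ge H(Z)$. So the decrease is at least $aH(Z)$.

This proves (Ent) when $P_0\ge Q_0$.

### 4.4 Non-crossing orders with $P_0<Q_0$

Now $\pi_0\equiv Q_0$, so $D\le Q_0$ and $\rho_j=\min(R_j,\kappa_j)$. Keep the same $\Psi_j$ for $j\ge1$. Put $\gamma=Q_0-P_0$ and $w=\min(D,\gamma)$, and use
$$\Psi_0=P_0H(X)+(D-w)H(\Xi|X)+wH(\Xi)+(P_0-D+w)H(\Xi_0|X)+(\gamma-w)H(\Xi_0).$$
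All coefficients are nonnegative, and the initial and final values of $\Psi$ are as before.

*Updates.* While $D>\gamma$, the argument of §4.2 applies. While $D<\gamma$, $\Psi_0$ changes at rate $H(\Xi)-H(\Xi_0)$. By (1), either $A(s)=\emptyset$ or $X$ is already revealed. So each $\Psi_j$, $j\ge1$, whose $R_j$ decreases does so at rate $H(\Xi_j)$. The first two subadditivity inequalities of §4.2, without the conditioning on $X$, finish the argument.

*Revealing, for $s\prec\nu$ or $s\succ x$.* Either $D=0$ or $X$ is revealed, so (6) holds with $b=P_0+\Sigma$. In place of (7) we have
$$B(s,S_-\cup S')=b+\sum_{j\in S'}\kappa_j^+.$$
Thus (8) holds, and Cases 1, 2 and 4 are unchanged. In Case 3, the second coefficient either is at least $D+R_l$ or equals $b+\kappa_l^+=B(s,S_-\cup\{l\})\ge a_s$.

*Revealing, for $\nu\preceq s\preceq x$.* By (1), Case 3 does not occur, and $\mu=0$ in Case 4. Cases 1 and 4 therefore use (6) only without its first term. That weaker bound holds with $b=B(s,\emptyset)\ge a_s$. In Case 2,
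$$\partial\Psi_0\ge P_0I(Z;X)+(D-w)H(Z|X)+wH(Z)\ge DH(Z),$$
which is the bound needed there.

So (Ent) holds, and Proposition 5 completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

### 5.1 Necessity

Use (Sub) with $k=1$. Let $\mathsf T=\{\eta=0\}$, $\mathsf F=\{y=0\}$ and $\mathsf C=\{y=\eta\}$. The choices $E_j=\mathsf T,\mathsf F,\mathsf C,\mathbb Q^2$ contribute $P_j$, $Q_j$, $Q_j$, $P_j+Q_j$ respectively to the right side.

The six inequalities (0) come, in order, from
$$(E_0,E_1)=(\mathsf T,0),\ (0,\mathsf T),\ (\mathsf T,\mathsf T),\ (\mathsf F,0),\ (0,\mathsf F),\ (\mathsf F,\mathsf F).$$
Rows 1–6 come, in order, from
$$(\mathsf C,0),\ (0,\mathsf C),\ (\mathsf C,\mathsf T),\ (\mathsf T,\mathsf C),\ (\mathsf C,\mathsf C),\ (\mathsf F,\mathsf C).$$
Row 7 comes from $(\mathbb Q^2,\mathsf C)$ and $(\mathsf C,\mathbb Q^2)$.

### 5.2 Sufficiency for the twenty non-crossing orders

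Put $\bar q=Q_0+Q_1-a_\nu$. For $s\succ\nu$ set
$$\pi_1(s)=\bar q,\qquad \pi_0(s)=\begin{cases}\bar q,&s\preceq\xi,\\ P_0+Q_0+Q_1,&s\succ\xi.\end{cases}$$
By (0) this is a price system, and $D(s)=\pi_0(s)$ for $s\succ\nu$. Condition (L1) follows from (0) and rows 2 and 6. Condition (L3) is vacuous. There are three possibilities in (L2).

- **$s=t\wedge x$.** We need $a_s\le\min\{P_0,\pi_0(s)\}$. This follows from (0), together with row 1 if $s\prec\nu$, and row 5 or 6 if $\nu\prec s\prec\xi$.
- **$s=x\succ t$.** If $\nu\prec x$, then $\xi\prec x$ because the order is non-crossing, and (0) suffices. If $x\prec\nu$, use (0) and row 3 for $S=\emptyset$, and rows 4 and 5 for $S=\{1\}$.
- **$s=\xi$ with $t\prec\xi\prec x$.** Then $\xi\prec\nu$. The required bound $a_t+a_\xi\le\min(P_0,Q_0)+Q_1$ follows from (0) and row 1.

Theorem 2 now gives (R).

### 5.3 Sufficiency for the four crossing orders

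We prove (Ent) directly, writing $s$ for $Z_s$. We use two consequences of the chain rule and subadditivity, and their conditional versions:
$$b_0H(Y)+b_1H(Y')\ge aH(Y-Y')+(b_0+b_1-a)H(Y|Y-Y')\quad(0\le a\le b_0,b_1),\tag{9}$$
$$aH(Y)+bH(Y'|Y)\le bH(Y')+aH(Y|Y')\quad(a\le b).\tag{10}$$

Let $\mathcal E$ be the right side of (Ent), and put $\bar p=P_0+P_1-a_t$. Suppose $a_\nu\le Q_0,Q_1$ and $a_t\le P_0,P_1,\bar q$. Applying (9) to the frequencies, and to the times conditioned on $\Xi$, gives
$$\mathcal E\ge a_\nu H(\nu)+\bar qH(\xi|\nu)+a_tH(t|\nu,\xi)+\bar pH(x|\nu,\xi,t).$$
By (10),
$$\mathcal E\ge a_\nu H(\nu)+a_tH(t|\nu)+\bar qH(\xi|\nu,t)+\bar pH(x|\nu,t,\xi).\tag{11}$$

**Order $\nu\prec t\prec\xi\prec x$.** By (0) and row 6, (11) applies and implies (Ent).

**Order $\nu\prec t\prec x\prec\xi$.** Now also $a_x\le\bar q$, by row 5. Apply (10) to the last two terms of (11).

**Order $t\prec\nu\prec\xi\prec x$.** Replace $a_\nu$ by $\max(a_t,a_\nu)$. By (0) and rows 1, 2 and 5, inequality (11) still applies and $a_\xi\le\bar q$. Apply (10) to its first two terms.

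**Order $t\prec\nu\prec x\prec\xi$.** Put $c=\min(P_0,P_1,Q_0,Q_1)$ and $\gamma=\min(c,a_\nu)$. Then $a_t\le c$, by (0) and rows 1 and 2. Write $\mathcal E=\mathcal E'+\mathcal E''$, where $\mathcal E'=c\sum_jH(X_j,\Xi_j)$.

The expression $\mathcal E'$ is symmetric in time and frequency. So (11), with their roles exchanged, gives
$$\mathcal E'\ge a_tH(t)+\gamma H(\nu|t)+(2c-a_t)H(x|t,\nu)+(2c-\gamma)H(\xi|t,\nu,x).$$
Apply (11) to $\mathcal E''$ with $(a_t,a_\nu)$ replaced by $(0,a_\nu-\gamma)$, and then use (10). With $p''=P_0+P_1-2c$ and $q''=Q_0+Q_1-2c-a_\nu+\gamma$, we get
$$\mathcal E''\ge(a_\nu-\gamma)H(\nu|t)+\min(p'',q'')H(x|t,\nu)+q''H(\xi|t,\nu,x).$$
In the sum, the coefficient of the $\xi$-term is $\bar q\ge a_\xi$. The coefficient of the $x$-term is
$$\min\{P_0+P_1,\ Q_0+Q_1-(a_\nu-c)^+\}-a_t.$$
If $a_\nu>c$, then $c=\min(P_0,P_1)$. So this coefficient is at least $a_x$, by (0) and rows 5 and 7.

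### 5.4 Other quantizations

With the window $W_\tau(\varphi,\varphi)$, identity (2) holds for $W_\tau$ with (3) replaced by [GCFZ, §2.1]
$$t=y_0-y_1,\quad x=(1-\tau)y_0+\tau y_1,\quad\nu=\eta_0-\eta_1,\quad\xi=\tau\eta_0+(1-\tau)\eta_1.$$
For $\tau=1$ this is (3) with the indices exchanged, up to signs.

For $\tau\ne0,1$, all the coefficients are nonzero. Rescale $y_0,y_1,\eta_0,\eta_1$ separately so that the outer time variable is $y_0-y_1$ and the outer frequency variable is $\eta_0-\eta_1$.

When the outer time variable is fixed, the inner one is an affine function of $y_0$ with constant nonzero slope. Likewise, when the outer frequency variable is fixed, the inner one is such a function of $\eta_1$. The mixed norm is therefore a constant multiple of the mixed norm in the coordinates (3), with the variables renamed as in the theorem.

The proof of Proposition 5 applies unchanged on the rescaled lattices. Sections 5.1–5.3 show that (Ent) and (Sub) are both equivalent to the stated criterion, so the result follows. ∎

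## 6. The corollaries and an example

**Proof of Corollary 3.** Here $J=\emptyset$, so the order is non-crossing. Conditions (L1) and (L2) imply items 1 and 2. Condition (L1) also gives $\pi_j(s)-Q_j\ge(a_{\xi_j}-Q_j)^+$ for $s\succeq\xi_j$. Inserting this into $D(\xi_l)\le\pi_l(\xi_l)$ and $D\le\pi_0$ gives items 3 and 4.

Conversely, for $j\ge1$ let $\pi_j(s)=Q_j$ for $s\prec\xi_j$, and $\pi_j(s)=\max(Q_j,a_{\xi_j})$ otherwise. Let $\pi_0=Q_0$ on the frequency variables and $\pi_0=\max(P_0,Q_0)$ on the time variables. Items 1–4 say that this is a price system satisfying (L1) and (L2), and (L3) is vacuous. ∎

**Proof of Corollary 4.** The classical norm has $t_1,\dots,t_m,\nu$ outside with $a_s=\beta$, and $x,\xi_1,\dots,\xi_m$ inside with $a_s=\alpha$.

For necessity, apply (Sub) with $E_j=\mathsf T$ for a single $j$, then with $E_j=\mathsf T$ for all $j$, and then with $E_j=\mathsf F$ for $j\in S$. In each test the other subspaces are zero.

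For sufficiency, replacing $\alpha$ by $\max(\alpha,\beta)$ preserves the conditions and strengthens (Ent). So assume $\alpha\ge\beta$. By (10), the left side of (Ent) is at most its value for the order
$$\nu\prec\xi_1\prec\dots\prec\xi_m\prec t_1\prec\dots\prec t_m\prec x.$$
For this order the conditions of Corollary 3 hold, so §4 gives (Ent). ∎

**Example.** Take all input spaces and the target to be $L^2$, with the crossing order
$$\nu\prec t_1\prec\dots\prec t_m\prec x\prec\xi_1\prec\dots\prec\xi_m$$
and $r_{t_j}=r_{\xi_j}=1$. Then (T) holds if and only if
$$a_\nu\le\tfrac12,\qquad m\,a_\nu+a_x\le\tfrac{m+1}2.$$
Constant prices prove sufficiency. For necessity, every price system has $g_j\le\frac12-a_\nu$; combine this with (L1), and with (L2) at $s=x$, $S=\{1,\dots,m\}$. For $m\ge2$ the coefficient $m$ cannot come from a test with $k=1$, where $n_\nu\le1$. So the higher-dimensional subspaces of §3 are needed in the multilinear problem.
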